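\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmTwo}{Theorem \ref{thm:Two}}
\newtheorem*{thmThree}{Theorem \ref{thm:Three}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Quasi-polynomial independence numbers in FI-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, D.~Guan and E.~Ramos conjectured that the independence number of a finitely generated FI-graph is eventually a quasi-polynomial. We prove their conjecture when the number of vertices grows at most quadratically, and we determine which quasi-polynomials occur, up to adding a polynomial. For cubic growth we show that the conjecture is false, and that no algorithm recognizes the FI-graphs that satisfy it. With no restriction on the growth, we characterize the possible independence numbers, again up to adding a polynomial.
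\end{abstract}

\maketitle

\section{Introduction}

An \emph{FI-graph} $G$ is a functor from finite sets and injections to finite simple graphs and graph homomorphisms. We write $G_n$ for its value on $[n]=\{1,\dots,n\}$. It is \emph{finitely generated} if there is an $n_0$ such that, for $n\ge n_0$, every vertex of $G_n$ is the image of a vertex of $G_{n_0}$ under some injection $[n_0]\to[n]$. The Kneser graphs and the Johnson graphs are the standard examples. All FI-graphs in this paper are finitely generated.

Ramos and White \cite{RW} introduced FI-graphs and showed that the number of copies in $G_n$ of any fixed graph is a polynomial in $n$ for large $n$; see also \cite{RSW}. In particular, the number of vertices is eventually a polynomial. We call its degree the \emph{degree} of $G$.

The independence number $\alpha(G_n)$ need not be eventually a polynomial. For the Johnson graph on the $2$-subsets of $[n]$, it equals $\lfloor n/2\rfloor$. This function is, however, a \emph{quasi-polynomial}: a polynomial in $n$ whose coefficients are periodic functions of $n$.

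\begin{conj}[Guan and Ramos {\cite[Conjecture 1.2]{GR}}]\label{conj:GR}
For every finitely generated FI-graph $G$, the function $n\mapsto\alpha(G_n)$ agrees with a quasi-polynomial for all large $n$.
\end{conj}

Guan and Ramos proved the conjecture when the number of vertices grows linearly, and they gave computational evidence in other cases. Some bound on the degree is necessary, as one sees from an older theorem of extremal set theory.

\begin{thm}[Frankl \cite{Fra}]\label{thm:Frankl}
For every rational $\rho\ge1$, there are $k$ and $L\subseteq\{0,\dots,k-1\}$ such that the largest family of $k$-subsets of $[n]$ with all pairwise intersection sizes in $L$ has $\Theta(n^\rho)$ members.
\end{thm}

These families are the independent sets of an FI-graph of degree $k$, so a nonintegral $\rho$ already contradicts Conjecture~\ref{conj:GR} in some degree. Two questions remain. In which degrees is the conjecture true, and what replaces it in general? We answer both. Our first main result settles degree two.

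\begin{thm}[proved in Section~\ref{sec:Two}]\label{thm:Two}
If $G$ has degree at most $2$, then there are $a,b\in\Q$ and a periodic function $\gamma$ such that
\[
\alpha(G_n)=an^2+bn+\gamma(n)
\]
for all large $n$. Conversely, given an integer-valued function $f$ of this form, there is an FI-graph $G$ of degree $2$ such that $\alpha(G_n)-f(n)$ is a polynomial.
\end{thm}

Our second main result shows that the degree cannot be raised.

\begin{thm}[proved in Section~\ref{sec:Counter}]\label{thm:Three}
There is an FI-graph of degree $3$ with $\alpha(G_n)\sim n^3/(3\sqrt3)$, so Conjecture~\ref{conj:GR} fails in degree $3$. Moreover, no algorithm decides, given an FI-graph of degree at most $3$, whether $\alpha(G_n)$ is eventually a quasi-polynomial.
\end{thm}

Here an FI-graph is specified, for large $n$, by its finitely many orbits of vertices and of edges. When the degree is unrestricted, the only constraints on the non-polynomial part of $\alpha(G_n)$ are its size and its computational complexity. Let $\N=\{0,1,2,\dots\}$.

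\begin{thm}[proved in Section~\ref{sec:Counter}]\label{thm:All}
For a function $f\colon\N\to\N$, the following are equivalent.
\begin{enumerate}
\item There are an FI-graph $G$ and a polynomial $p$ such that $\alpha(G_n)=p(n)+f(n)$ for all large $n$.
\item The function $f$ is bounded by a polynomial, and $\{(n,m): m\le f(n)\}$ is in $\mathrm{NP}$ when $n$ and $m$ are written in unary.
\end{enumerate}
\end{thm}

For example, $f(n)$ may be the number of primes up to $n$.

Most of the work goes into Theorem~\ref{thm:Two}. The closest result that we know in degree two comes from logic. Kopczy\'nski and Tan \cite{KT} proved that the sizes of the finite models of a two-variable sentence with counting quantifiers form an eventually periodic set. Like them, we reduce to graphs with prescribed local degrees. We must then also maximize a quadratic function, in general not concave, over the possible parameters of those graphs. Section~\ref{sec:Tools} provides the optimization lemma for this step.

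\section{Supports and quadratic maxima}\label{sec:Tools}

We first put an FI-graph $G$ into a concrete form; compare \cite[Theorem A]{RSW}. By \cite[Theorem 3.16]{RW}, we may enlarge $n_0$ so that, for $n\ge n_0$, the maps $G_n\to G_{n+1}$ are embeddings onto induced subgraphs. Let $G_\infty$ be the union of these graphs along the inclusions $[n]\subseteq[n+1]$. The group $S_\infty=\bigcup_nS_n$ acts on $G_\infty$ by automorphisms.

A finite set of positive integers \emph{supports} a vertex $v$ if its pointwise stabilizer fixes $v$. By functoriality, $[n]$ supports every vertex of $G_n$. The pointwise stabilizers of two finite sets generate that of their intersection. Hence each vertex $v$ has a least support $\supp v$, whose elements we call its \emph{indices}.

For $n\ge n_0$, the vertices of $G_n$ are exactly those with $\supp v\subseteq[n]$. Indeed, such a $v$ equals $gv_0$ for some $v_0\in G_{n_0}$ and $g\in S_\infty$, and some element of $S_n$ agrees with $g$ on $\supp v_0$. It follows that $G_n$ has $\sum_jm_j\binom nj$ vertices, where $m_j$ counts the vertices with support $[j]$. So the degree of $G$ is the largest size of a support.

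\begin{defn}
A function $\N\to\Q\cup\{-\infty\}$ is \emph{tame} if, for some modulus, its restriction to each residue class is eventually a polynomial of degree at most $2$ or eventually $-\infty$.
\end{defn}

The maximum of finitely many tame functions is tame. We set $\max\emptyset=-\infty$, and we write $|\mu|$ for the sum of the coordinates of a nonnegative vector $\mu$.

\begin{lem}\label{lem:Quad}
Let $p\in\Q[\lambda_1,\dots,\lambda_r]$ have degree at most $2$, and let $w$ be a vector of $r$ positive integers. Then
\[
n\longmapsto\max\{p(\lambda):\lambda\in\N^r,\ w\cdot\lambda=n\}
\]
is tame.
\end{lem}

Maxima of this kind arise in the work of Garoufalidis and van der Veen \cite{GV} on the colored Jones polynomial. The subdivision in the following proof is of the kind used by Del Pia, Dey, and Molinaro \cite{DDM}.

\begin{proof}
We may assume that $r\ge1$. We use the same letter for a quadratic form and its symmetric bilinear form.

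A rational quadratic form $Q$ attains its maximum on a rational simplex in the hyperplane $w\cdot\lambda=1$ at a rational point. To see this, let a maximizer $x$ lie in the relative interior of a face $F$. Then $Q(x,v)$ takes the same value at all vertices $v$ of $F$. The points of $F$ with this property form a nonempty rational polytope. If $x'$ is a rational point of it, then $Q(x')=Q(x',x)=Q(x)$.

Now let $Q$ be the quadratic part of $p$, and let $m\in\Q$ be its maximum on $\Delta=\{\lambda\ge0:w\cdot\lambda=1\}$. The form $C(\lambda)=m(w\cdot\lambda)^2-Q(\lambda)$ is nonnegative on $\Delta$ and has a zero there. Call a rational simplex in $\Delta$ \emph{good} if $C$ is positive on the face spanned by those vertices at which $C\neq0$.

Every rational simplex in $\Delta$ is a finite union of good ones. This is clear if it is a point or contains no zero of $C$. Otherwise it contains a rational zero $z$, by the second paragraph applied to $-C$. It is then the union of the pyramids with apex $z$ over the facets that miss $z$, and we apply induction to those facets. In particular, $\Delta$ is a finite union of good simplices, each having a zero of $C$ as a vertex.

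Fix one of these simplices. Multiply its vertices by a common denominator $L$ to get integer vectors $h_i$. The integer points of the cone over the simplex form finitely many sets $y+\sum_i\N h_i$. At the point $\lambda=y+\sum_i\mu_ih_i$, we have
\[
w\cdot\lambda=w\cdot y+L|\mu|,\qquad
p(\lambda)=mL^2|\mu|^2-C\Bigl(\sum_i\mu_ih_i\Bigr)-\ell(\mu),
\]
where $\ell$ is affine. From now on, regard $C$ as a form in $\mu$, with unit vectors $e_i$. It suffices to show that the minimum of $C+\ell$ over nonnegative integer vectors with $|\mu|=s$ is eventually a polynomial in $s$ of degree at most $2$.

Let $Z=\{i:C(e_i)=0\}$, which is nonempty. For $i\in Z$ and any $j$, we have $C(e_i,e_j)\ge0$, since $C(te_i+e_j)\ge0$ for all $t\ge0$. Let $\mu$ be a minimizer. Write $\mu=\mu'+\mu''$, with $\mu'$ supported on $Z$ and $\mu''$ supported off $Z$. Since the simplex is good, there is a constant $\epsilon>0$ with
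\begin{equation}\label{eq:Gap}
C(\mu)-C(\mu')\ge C(\mu'')\ge\epsilon|\mu''|^2 .
\end{equation}
Comparison with $se_i$ for $i\in Z$ gives $C(\mu)=O(s)$. Thus $|\mu''|=O(\sqrt s)$, and for large $s$ some $i\in Z$ has $\mu_i\ge s/(2r)$. For every $j\in Z$,
\begin{equation}\label{eq:Drop}
C(\mu)-C(\mu-\mu_je_j)=2\mu_jC(e_j,\mu).
\end{equation}
Taking $j=i$ shows that $C(e_i,\mu)=O(1)$.

Let $\nu$ be an integer vector with $0\le\nu\le\mu$. Then
\[
C(\mu-\nu+|\nu|e_i)\le C(\mu-\nu)+2|\nu|\,C(e_i,\mu).
\]
Passing from $\mu$ to $\mu-\nu+|\nu|e_i$ changes $\ell$ by $O(|\nu|)$. Minimality of $\mu$ therefore gives
\[
C(\mu)-C(\mu-\nu)\le\kappa|\nu|,
\]
with $\kappa$ independent of $s$ and $\nu$. With $\nu=\mu''$, inequality \eqref{eq:Gap} shows that $|\mu''|\le\kappa/\epsilon$. With $\nu=\mu_je_j$, equation \eqref{eq:Drop} shows that $C(e_j,\mu)\le\kappa/2$ whenever $j\in Z$ and $\mu_j>0$.

Hence there is an integer $M$, independent of $s$, such that the set $J=\{j:\mu_j>M\}$ satisfies $C(e_j,e_k)=0$ for all $j,k\in J$. So $C+\ell$ is affine in the coordinates indexed by $J$. We can move their total into a single one of them without increasing $C+\ell$. For large $s$, some minimizer therefore has the form $\nu+(s-|\nu|)e_j$, with all coordinates of $\nu$ at most $M$. The minimum is thus the least of finitely many fixed polynomials in $s$ of degree at most $2$, and it eventually equals one of them.
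\end{proof}

\section{Quasi-polynomials in degree two}\label{sec:Two}

This section is devoted to our first main result, whose statement we repeat.

\begin{thmTwo}
If $G$ has degree at most $2$, then there are $a,b\in\Q$ and a periodic function $\gamma$ such that $\alpha(G_n)=an^2+bn+\gamma(n)$ for all large $n$. Conversely, given an integer-valued function $f$ of this form, there is an FI-graph $G$ of degree $2$ such that $\alpha(G_n)-f(n)$ is a polynomial.
\end{thmTwo}

Three lemmas reduce the first assertion to Lemma~\ref{lem:Quad}. The first sets aside boundedly many indices in order to dispose of edges between vertices with disjoint supports. The second describes the remaining constraints by a sparse colored graph. The third determines the possible parameters of that graph.

Let $G$ have degree at most $2$, and let $B$ be the set of vertices with support $\{1,2\}$. For $b\in B$ and $i\ne j$, let $b_{ij}$ be the image of $b$ under a permutation taking $(1,2)$ to $(i,j)$. Put $b^*=b_{21}$, so that $b_{ij}=(b^*)_{ji}$.

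Set $N=4|B|$. Let $V_0$ be the set of vertices supported by $[N]$, and let $U$ be the set of vertices supported by $[N+1]$ but not by $[N]$. For $u\in U$ and $i>N$, let $u_i$ be the image of $u$ under a permutation that fixes $[N]$ pointwise and takes $N+1$ to $i$. Subscripts and stars are applied to sets elementwise.

Assume that $n\ge\max(n_0,N+2)$, and put $X=[n]\setminus[N]$. The vertex set of $G_n$ is the disjoint union of $V_0$, the sets $U_i$ for $i\in X$, and the sets $B_{ij}$ for $i<j$ in $X$.

\begin{defn}
A \emph{frame} consists of subsets $I_0\subseteq V_0$, $U_0\subseteq U$, and $B_0=B_0^*\subseteq B$ such that, for distinct $i,j,k,l>N$, no edge joins $(B_0)_{ij}$ to $(U_0)_k\cup(B_0)_{kl}$. A set $I$ of vertices of $G_n$ \emph{fits} the frame if $I\cap V_0=I_0$ and every other member of $I$ lies in some $(U_0)_i$ or $(B_0)_{ij}$ with $i,j\in X$.
\end{defn}

There are finitely many frames, and they do not depend on $n$.

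\begin{lem}\label{lem:Frame}
Every independent set $I$ of $G_n$ fits a frame after a permutation of $[n]$.
\end{lem}

\begin{proof}
Let $B_0$ consist of those $b\in B$ for which $I$ contains three vertices $b_{ij}$ with pairwise disjoint supports. Then $B_0^*=B_0$. If $b\notin B_0$, a maximal disjoint family of such supports has at most two members. Its union has at most four elements and meets the support of every $b_{ij}\in I$. Permute $[n]$ so that all these unions lie in $[N]$. Then put $I_0=I\cap V_0$, and let $U_0$ consist of those $u$ with $u_i\in I$ for some $i\in X$.

It remains to check that this is a frame. Let $b\in B_0$ and $v\in I$. Since $v$ has at most two indices, some $b_{ij}\in I$ has support disjoint from that of $v$. These two vertices are not adjacent. By symmetry, no translate of $v$ is adjacent to a translate of $b$ with disjoint support. Every member of $(U_0)_k\cup(B_0)_{kl}$ is a translate of a member of $I$, so the frame condition holds.
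\end{proof}

Fix a frame. A \emph{color} is a subset of $B_0$. A set $I$ that fits the frame is determined by the sets $A(i)=\{u:u_i\in I\}$ and the colors $c(i,j)=\{b:b_{ij}\in I\}$, where $i,j\in X$ and $c(j,i)=c(i,j)^*$. Two colors $c,c'$ are \emph{compatible} if no edge joins $c_{ij}$ to $c'_{ik}$ for distinct $i,j,k$. This relation is symmetric. By the frame condition, $I$ is independent if and only if the following hold.
\begin{enumerate}
\item[(a)] For distinct $i,j\in X$, the set $I_0\cup A(i)_i\cup A(j)_j\cup c(i,j)_{ij}$ is independent.
\item[(b)] For distinct $i,j,k\in X$, the colors $c(i,j)$ and $c(i,k)$ are compatible.
\end{enumerate}

Call a color \emph{single} if it is not compatible with itself. Call $c$ \emph{free} if neither $c$ nor $c^*$ is single. A \emph{state} is a pair $\sigma=(A_\sigma,T_\sigma)$, where $A_\sigma\subseteq U_0$ and $T_\sigma$ is a set of colors that contains $\emptyset$ and whose distinct members are compatible. A color $c$ is \emph{allowed from $\sigma$ to $\tau$} if $c\in T_\sigma$, $c^*\in T_\tau$, and
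\[
I_0\cup(A_\sigma)_i\cup(A_\tau)_j\cup c_{ij}
\]
is independent for distinct $i,j>N$. If some color is allowed from $\sigma$ to $\tau$, then so is the free color $\emptyset$. In that case let $q(\sigma,\tau)=q(\tau,\sigma)$ be the largest size of an allowed free color. Otherwise put $q(\sigma,\tau)=0$.

\begin{defn}
A \emph{diagram} is a simple graph on a finite set of indices, with a state $\sigma_i$ at each index and a color $c(i,j)=c(j,i)^*$ on each oriented edge, subject to two conditions. Each $c(i,j)$ is non-free and allowed from $\sigma_i$ to $\sigma_j$, and no single color leaves the same index twice. The diagram is \emph{admissible} if some color is allowed from $\sigma_i$ to $\sigma_j$ whenever $i\neq j$. Its \emph{value} is
\begin{equation}\label{eq:Value}
|I_0|+\sum_i|A_{\sigma_i}|+\sum_{i<j}q(\sigma_i,\sigma_j)
+\sum_{\text{edges }\{i,j\}}\bigl(|c(i,j)|-q(\sigma_i,\sigma_j)\bigr).
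\end{equation}
\end{defn}

\begin{lem}\label{lem:Diagram}
The largest size of an independent set of $G_n$ that fits the frame equals the largest value of an admissible diagram on $X$.
\end{lem}

\begin{proof}
Given such an independent set $I$, give the index $i$ the state
\[
\bigl(A(i),\ \{c(i,j):j\in X\setminus\{i\}\}\cup\{\emptyset\}\bigr),
\]
and take as edges the pairs with non-free colors. By (a) and (b), this is an admissible diagram. Every non-edge has $|c(i,j)|\le q(\sigma_i,\sigma_j)$, so the value is at least $|I|$.

Conversely, given an admissible diagram, put $A(i)=A_{\sigma_i}$ and give each non-edge a largest allowed free color. Condition (a) holds because all colors are allowed. Two colors leaving $i$ are either distinct members of $T_{\sigma_i}$, or equal and not single, so (b) holds too. The resulting independent set has size \eqref{eq:Value}.
\end{proof}

A \emph{port} of an index $i$ in a diagram is a pair $(c(i,j),\sigma_j)$, where $\{i,j\}$ is an edge and $c(i,j)$ is single. A port $(c,\tau)$ is \emph{two-sided} if $c^*$ is also single, and \emph{one-sided} otherwise. The \emph{type} of an index consists of its state and its set of ports. There are finitely many types. The \emph{census} of a diagram is the vector $y=(y_\pi)$ that counts its indices of each type $\pi$.

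The number $x_\sigma$ of indices in state $\sigma$ is a linear function of $y$. Each edge accounts for either one one-sided port or two two-sided ports, so the last sum in \eqref{eq:Value} is also linear in $y$. Hence the value of a diagram is a rational polynomial of degree at most $2$ in its census.

The next lemma is a variant of the semilinearity results of \cite{KT}. We give a direct proof.

\begin{lem}\label{lem:Census}
The censuses of admissible diagrams form a finite union of sets $y+\N h_1+\dots+\N h_r$, where the $h_i$ are nonzero vectors of nonnegative integers.
\end{lem}

\begin{proof}
Let $K\ge2$ be at least the number of colors. Whether a diagram is admissible depends only on the numbers $t_\sigma=\min(x_\sigma,K)$. Fix values $t_\sigma$ for which it is admissible, and let $Y$ be the set of censuses of diagrams with these values. It suffices to treat $Y$. We discard all types that occur in none of these diagrams. Each remaining type has at most $t_\tau$ ports with second entry $\tau$, because these ports have distinct colors and lead to distinct indices.

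Let $z_{\sigma,c,\tau}$ be the sum of the $y_\pi$ over the types with state $\sigma$ that have the port $(c,\tau)$. Every $y\in Y$ solves the linear system
\begin{equation}\label{eq:System}
\begin{aligned}
x_\sigma&=t_\sigma&&\text{if }t_\sigma<K,\\
z_{\sigma,c,\tau}&=z_{\tau,c^*,\sigma}&&\text{if $c$ and $c^*$ are single.}
\end{aligned}
\end{equation}
By Gordan's lemma, the nonnegative integer solutions of \eqref{eq:System} form a set $F+\sum_i\N g_i$. Here $F$ is finite, and $g_1,\dots,g_r$ are nonzero nonnegative integer solutions of the associated homogeneous system.

We claim that for each $g=g_i$ there is a $k\ge1$ with $Y+kg\subseteq Y$. Take $2g_\pi$ new indices of each type $\pi$. By the homogeneous equations, we can pair off their two-sided ports so that a port $(c,\tau)$ in state $\sigma$ is paired with a port $(c^*,\sigma)$ in state $\tau$. The factor $2$ takes care of the case $(\sigma,c)=(\tau,c^*)$. This gives a multigraph, possibly with loops. Orient its edges and number them $1,\dots,m$.

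Replace each new index $v$ by copies $(v,s)$ for $s\in\Z/(2m+1)\Z$. If edge number $l$ goes from $v$ to $v'$, replace it by edges of the same color from $(v,s)$ to $(v',s+l)$, for all $s$. The residues $\pm1,\dots,\pm m$ are distinct and nonzero, so the resulting graph is simple. Each two-sided port of each copy is used exactly once.

Now place this graph beside any diagram with census $y\in Y$. For each one-sided port $(c,\tau)$ of a new index, draw an edge of color $c$ to an old index in state $\tau$. There are at least $t_\tau$ such old indices, so the ports of one new index can be sent to distinct ones. Since $c^*$ is not single, the old indices acquire no ports, and the result is a diagram. All new indices have states $\sigma$ with $t_\sigma=K$, so the numbers $t_\sigma$ do not change. Thus $y+kg\in Y$ with $k=2(2m+1)$, which does not depend on $y$. This proves the claim.

Let $h_i$ be the multiple of $g_i$ given by the claim. The solutions of \eqref{eq:System} also form a set $F'+\sum_i\N h_i$ with $F'$ finite. For $y\in F'$, the set of $\lambda\in\N^r$ with $y+\sum_i\lambda_ih_i\in Y$ is closed upward. By Dickson's lemma, it is a finite union of translates of $\N^r$.
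\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Two}]
A diagram on $X$ has a census $y$ with $|y|=n-N$. By Lemmas~\ref{lem:Frame}, \ref{lem:Diagram}, and~\ref{lem:Census}, for large $n$ the number $\alpha(G_n)$ is the maximum of finitely many functions
\[
\max\Bigl\{p(\lambda):\lambda\in\N^r,\ \sum_i|h_i|\lambda_i=n-N-|y|\Bigr\},
\]
where $y$ and the $h_i$ are fixed and $p$ is a rational polynomial of degree at most $2$. By Lemma~\ref{lem:Quad}, it is tame. Since it is finite, for large $n$ we have
\[
\alpha(G_n)=\gamma_2(n)\,n(n-1)+\gamma_1(n)\,n+\gamma(n),
\]
with periodic rational coefficients.

Consider a largest independent set of $G_{n+1}$. Some index lies in the supports of at most a fraction $2/(n+1)$ of its members. Deleting these members shows that $\alpha(G_n)/(n(n-1))$ is eventually nonincreasing. It therefore converges, so $\gamma_2$ is constant. The same monotonicity now gives $\gamma_1(n+1)\le\gamma_1(n)+O(1/n)$. Since $\gamma_1$ is periodic, it is constant as well. This proves the first assertion.

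For the converse, let $r\ge2$ be a period of $\gamma$. For $0\le j<r$, define an FI-graph $T^j$ as follows. The vertices of $T^j_n$ are the injective maps from $2$-subsets of the disjoint union $[n]\sqcup[j]$ to $[r]$. Two of them are adjacent if they disagree at a common point. A set of vertices is independent exactly when its members are restrictions of one map $[n]\sqcup[j]\to[r]$. Hence $\alpha(T^j_n)=t(n+j)$, where $t(n)$ is the number of edges of the balanced complete $r$-partite graph on $n$ points.

Write $D$ for the forward difference operator. We have $Dt(n)=n-\lfloor n/r\rfloor$. So $D^2t(n)$ is $0$ if $r\mid n+1$, and $1$ otherwise. The function $D^2f$ is integer-valued with period $r$. Choose an integer $M>\max D^2f$, and put $m_j=M-D^2f(n)$ for any $n$ with $r\mid n+j+1$. Let $G$ be the disjoint union of $m_j$ copies of $T^j$, for all $j$. Then
\[
D^2\alpha(G_n)=\sum_jm_j-M+D^2f(n).
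\]
Thus $\alpha(G_n)-f(n)$ has constant second difference, and it is a polynomial.
\end{proof}

\section{Constructing counterexamples}\label{sec:Counter}

We turn to our second main result.

\begin{thmThree}
There is an FI-graph of degree $3$ with $\alpha(G_n)\sim n^3/(3\sqrt3)$, so Conjecture~\ref{conj:GR} fails in degree $3$. Moreover, no algorithm decides, given an FI-graph of degree at most $3$, whether $\alpha(G_n)$ is eventually a quasi-polynomial.
\end{thmThree}

The first assertion rests on the fact that a cubic form can have an irrational maximum on a simplex. The same fact produces irrational Tur\'an densities in the work of Baber and Talbot \cite{BT}. For the second assertion, we need an FI-version of Karp's reduction from satisfiability to the clique problem \cite{Kar}.

Consider a sentence
\begin{equation}\label{eq:Sentence}
\Phi=\bigwedge_{j=1}^m\forall x_1\dots\forall x_{k_j}\,\exists y_1\dots\exists y_{l_j}\ \psi_j(\bar x,\bar y),
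\end{equation}
where the $\psi_j$ are quantifier-free formulas in a finite relational signature with equality. Its \emph{width} is $\max_j(k_j+l_j)$. A \emph{witness} over a finite set $X$ is a tuple $(j,\bar a,\bar b,\mathcal D)$, where $\bar a\in X^{k_j}$, $\bar b\in X^{l_j}$, and $\mathcal D$ is a structure on the set of entries of $\bar a$ and $\bar b$ in which $\psi_j(\bar a,\bar b)$ holds. Join two distinct witnesses if they have the same pair $(j,\bar a)$, or if their structures disagree on the intersection of their domains. This defines an FI-graph $W^\Phi$, whose degree is at most the width of $\Phi$.

\begin{lem}\label{lem:Witness}
Put $p(n)=\sum_jn^{k_j}$. There is an FI-graph $G$, of degree at most the width of $\Phi$, such that for $n\ge1$,
\[
\alpha(G_n)=\begin{cases}p(n)+1&\text{if $\Phi$ has a model of size $n$,}\\ p(n)&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
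An independent set of $W^\Phi_n$ has at most one witness for each pair $(j,\bar a)$, so $\alpha(W^\Phi_n)\le p(n)$. The structures in an independent set agree pairwise, so they extend to a structure on $[n]$. If the set has size $p(n)$, every such extension satisfies $\Phi$. Conversely, a model on $[n]$ supplies one witness for each pair $(j,\bar a)$, and these witnesses are independent. Hence $\alpha(W^\Phi_n)=p(n)$ if and only if a model of size $n$ exists.

Add an isolated vertex to $W^\Phi$. Then join every vertex to every vertex of the edgeless FI-graph on the $p(n)$ pairs $(j,\bar a)$. The result has independence number $\max\{\alpha(W^\Phi_n)+1,\,p(n)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Three}]
For distinct $i,j,k\in[n]$, take a vertex $(i,\{j,k\})$, which marks $i$ red and $j,k$ blue. Also take a vertex $(i,j,k)$, which marks $i$ blue and $j,k$ red. Join two vertices if they mark some index differently. A set of vertices is independent exactly when its members agree with one red--blue coloring of $[n]$. Therefore
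\[
\alpha(G_n)=\max_{x+y=n}\Bigl(x\binom y2+yx(x-1)\Bigr)
=n^3\max_{0\le\xi\le1}\frac{\xi-\xi^3}{2}+O(n^2).
\]
The last maximum is $1/(3\sqrt3)$. An integer-valued quasi-polynomial has rational coefficients, so $\alpha(G_n)$ is not eventually a quasi-polynomial.

For the second assertion, we express arithmetic by sentences \eqref{eq:Sentence} of width $3$. Let $X_1,X_2,Z$ be unary symbols, and let $P_1,P_2,E_1,E_2$ be new binary symbols. Consider the following sentences, for $s=1,2$:
\begin{align*}
&\forall z\,\exists x\ \bigl(Z(z)\to X_s(x)\wedge P_s(z,x)\bigr),\\
&\forall z\,\forall x\,\forall x'\ \bigl(P_s(z,x)\wedge P_s(z,x')\to x=x'\bigr),\\
&\forall x\,\forall x'\,\exists z\ \bigl(X_1(x)\wedge X_2(x')\to Z(z)\wedge P_1(z,x)\wedge P_2(z,x')\bigr),\\
&\forall z\,\forall z'\,\forall x\ \bigl(P_s(z,x)\wedge P_s(z',x)\to E_s(z,z')\bigr),\\
&\forall z\,\forall z'\ \bigl(E_1(z,z')\wedge E_2(z,z')\to z=z'\bigr).
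\end{align*}
The first two lines say that $(P_1,P_2)$ defines a map $Z\to X_1\times X_2$. The third makes it surjective, and the last two make it injective. Conversely, any such bijection yields relations that satisfy all five lines. So, for given subsets $X_1,X_2,Z$ of a nonempty finite set, the sentences can be satisfied exactly when $|Z|=|X_1||X_2|$.

The condition $|Z|=1$ has width $2$. Multiplication by a singleton expresses equality of cardinalities. We can then express $|Z|=|X_1|+|X_2|$ by splitting $Z$ into two parts of sizes $|X_1|$ and $|X_2|$.

Every polynomial equation over $\N$ can be converted effectively into a system of equations of the forms $z=1$, $z=x_1+x_2$, and $z=x_1x_2$ that is solvable if and only if the equation is. Use one unary symbol for each unknown. Let $\Phi$ say that their cardinalities solve the system and that the whole domain has cardinality $|Y|^2$, for a further unary symbol $Y$. Let $S$ be the set of positive sizes of finite models of $\Phi$.

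If the equation has no solution, then $S$ is empty. If it has one, then $S$ consists of squares and contains all large squares, so its indicator function is not eventually a quasi-polynomial. Thus the FI-graph of Lemma~\ref{lem:Witness} has eventually quasi-polynomial independence number if and only if the equation has no solution in $\N$. By Matiyasevich's theorem \cite{Mat}, no algorithm decides the latter.
\end{proof}

For Theorem~\ref{thm:All} we use Fagin's theorem \cite{Fag}: an isomorphism-closed class of nonempty finite structures is in $\mathrm{NP}$ if and only if it is defined by an existential second-order sentence. In Skolem normal form, the first-order part of this sentence is $\forall\bar x\,\exists\bar y\,\psi$ with $\psi$ quantifier-free. Expressing an optimum as the largest size of a definable relation follows Kolaitis and Thakur \cite{KTh}.

\begin{proof}[Proof of Theorem~\ref{thm:All}]
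Assume (1). Then $p$ has rational coefficients, and $f$ is bounded by a polynomial. By Section~\ref{sec:Tools}, the graph $G_n$ can be constructed in time polynomial in $n$. For large $n$, an independent set of size at least $p(n)+m$ exists if and only if $m\le f(n)$, and it serves as a certificate. This gives (2).

Assume (2), and choose $e\ge1$ with $f(n)\le n^e$ for large $n$. The class of finite structures $(X,R)$ with $R\subseteq X^e$ and $|R|\le f(|X|)$ is in $\mathrm{NP}$. So there is a sentence $\Phi=\forall x_1\dots\forall x_k\,\exists\bar y\,\psi$, in a larger relational signature, such that a nonempty structure $(X,R)$ expands to a model of $\Phi$ exactly when $|R|\le f(|X|)$.

Replace each witness of $W^\Phi_n$ by $n^e$ pairwise nonadjacent copies, indexed by $[n]^e$. Copies of adjacent witnesses are adjacent. Add one further vertex for each tuple $\bar u\in[n]^e$. Join it to the copies of every witness whose structure contains the entries of $\bar u$ and makes $R(\bar u)$ false. This defines an FI-graph $G$.

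For large $n$, a model with $|R|=f(n)$ gives an independent set of size $n^{k+e}+f(n)$. Conversely, let $I$ be independent. If $I$ contains copies of fewer than $n^k$ witnesses, then $|I|\le(n^k-1)n^e+n^e=n^{k+e}$. Otherwise it contains copies of exactly $n^k$ witnesses, and every common extension of their structures satisfies $\Phi$. Since $I$ is independent, we may choose this extension so that $R$ contains all the tuple vertices of $I$. There are thus at most $f(n)$ of them. Hence $\alpha(G_n)=n^{k+e}+f(n)$ for large $n$.
\end{proof}

\section{Cliques and vertex-transitive FI-graphs}

We end with a remark and a question. Complementing $G_\infty$, and taking the subgraphs induced on the vertices supported by each $[n]$, gives an FI-graph of the same degree. Theorems~\ref{thm:Two}, \ref{thm:Three}, and~\ref{thm:All} therefore hold for clique numbers as well.

The constructions of Section~\ref{sec:Counter} use several orbits of vertices. Suppose instead that $S_n$ acts transitively on the vertices of $G_n$ for large $n$, as it does for the Kneser and Johnson graphs. Conjecture~\ref{conj:GR} holds for such FI-graphs in degree at most $2$, by Theorem~\ref{thm:Two}, and it fails in some degree, by Theorem~\ref{thm:Frankl}. We have not determined the least degree of a counterexample with a single orbit of vertices. Is it also $3$?

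\end{document}
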